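\documentclass[english,10pt]{amsart}
\usepackage{babel,amsmath,amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\title{Mori contractions of maximal length via invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of H\"oring and Novelli on Mori fibre spaces
of maximal length: the projective bundle is constructed directly, by dividing the
family of parametrised fibres by the projective linear group.
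\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $F$ be a Fano manifold. If all the rational curves on $F$ have large
anticanonical degree, there are few possibilities for $F$. The extreme case was
settled by Cho, Miyaoka and Shepherd-Barron:

\begin{theorem}[{\cite[Cor.~0.3]{CMS02}, \cite[Thm.~1.1]{Keb02}}] \label{thm:CMS}
A Fano manifold of dimension $d$ whose rational curves all have anticanonical
degree at least $d+1$ is isomorphic to $\PP^d$.
\end{theorem}

For an elementary contraction $\varphi\colon X \to Y$ with extremal ray $R$, the
corresponding invariant is the \emph{length}
\[
l(R) := \min \{ -K_X \cdot C \mid C \subset X \text{ a rational curve contracted by } \varphi \}.
\]
If the general fibre has dimension $d>0$ and $l(R)=d+1$, then Theorem~\ref{thm:CMS}
identifies this fibre with $\PP^d$. It says nothing about the special fibres, which
a priori may be singular, reducible, non-reduced or of larger dimension.

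\subsection{Main results}
The special fibres are controlled by the following theorem of H\"oring and Novelli.
The aim of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Thm.~1.3]{HN13}}] \label{thm:main}
Let $\varphi\colon X \to Y$ be an elementary contraction of fibre type from a
quasi-projective manifold onto a normal variety. Set $d:=\dim X-\dim Y$ and assume
that $l(R)=d+1$.
\begin{enumerate}
\item[(a)] There are manifolds $X'$ and $Y'$, a projective bundle $\varphi'$ and
projective birational morphisms $\mu$ and $\mu'$ forming a commutative square
\[
\xymatrix{
X' \ar[d]_{\varphi'} \ar[r]^{\mu'} & X \ar[d]^{\varphi} \\
Y' \ar[r]^{\mu} & Y.
}
\]
\item[(b)] If every fibre has dimension $d$, then $\varphi$ itself is a projective
bundle.
\end{enumerate}
\end{theorem}

The proof in \cite{HN13} has three steps. First one shows that, in the
equidimensional case, every fibre is generically reduced and normalised by $\PP^d$.
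This uses the relative space of rational curves and the characterisation of $\PP^d$
among \emph{singular} varieties \cite[Thm.~0.1]{CMS02}. Next one obtains the bundle
structure by induction on $d$. Finally the Chow variety reduces (a) to the
equidimensional case. The shortest variant we know is Dewer's
\cite[Lemma~4.2]{Dew24}, which keeps the first step and replaces the induction by
Koll\'ar's theorem on simultaneous normalisation \cite[Thm.~12]{Kol11}; cf.\ also
\cite[Prop.~4.10]{AD14} for the polarised case.

We use none of these steps. Embed $X$ in $\PP^N$, so that a general fibre is
parametrised by a tuple of forms of some degree $e$ on $\PP^d$. Our main observation
is that \emph{if a limit of such tuples has a base point, then its forms do not
involve one of the variables} (Lemma~\ref{lem:cone}). Such a limit is unstable for
$\SL_{d+1}$. Thus every semistable limit is still a morphism $\PP^d \to X$, and the
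quotient by reparametrisation is the projective bundle we are looking for. This one
construction gives both (a) and (b). As in the earlier proofs, Theorem~\ref{thm:CMS}
is quoted for the general fibre. All other ingredients are classical: the resultant,
quotients by reductive groups, Zariski's main theorem and, to make $Y'$ smooth,
resolution of singularities.

Several of the ideas come from other contexts. The degree count on a blown-up ruled
surface is that of Mori's bend-and-break \cite{Mor79}. For $d=1$, the quotient of the
space of tuples is a known compactification of the space of rational curves
\cite{KM10}. In dynamics the resultant is used to show that endomorphisms of $\PP^d$
are semistable and have an affine moduli space \cite{Sil98}, \cite{PST09},
\cite{Lev11}. Starr and de Jong \cite{SdJ10} apply invariant theory to isotrivial
families whose fibre has a reductive automorphism group.

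\subsection{Further developments}
Our construction only requires $X$ and $Y$ to be normal, so it also applies to the
exceptional locus of a birational contraction (Remark~\ref{rem:birational}). We do
not know whether it can be adapted to the quadric fibrations that appear for
submaximal length \cite{Dew24}.

\section{Notation and basic results} \label{sec:notation}

The ground field is $\C$, varieties are irreducible and reduced, and a manifold is a
smooth variety. We write $X_y$ for the fibre of $X \to Y$ over $y$. An elementary
contraction of fibre type is a projective surjective morphism
$\varphi\colon X \to Y$ with connected fibres such that $\dim Y<\dim X$, the divisor
$-K_X$ is $\varphi$-ample, and the classes of the contracted curves lie on one ray
$R$. A \emph{projective bundle} is a morphism with fibre $\PP^d$ that is locally
trivial in the \'etale, hence in the analytic, topology. As in \cite{HN13}, it is not
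required to come from a vector bundle.

Fix positive integers $d,e,N$. Let $V$ be the vector space of tuples
$f=(f_0,\dots,f_N)$ of forms of degree $e$ in $x_0,\dots,x_d$, and let $P$ be the
projective space of non-zero tuples up to a scalar. A \emph{base point} of $f$ is a
common zero of the $f_i$ in $\PP^d$. The tuples without base points form an open set
$P^\circ \subset P$. Its points are the morphisms $f\colon \PP^d \to \PP^N$ with
$f^*\sO(1) \simeq \sO(e)$; they are finite, since $\sO(e)$ is ample.

The group $\SL_{d+1}$ acts on $V$ by $g \cdot f=f \circ g^{-1}$, and this induces an
action of $G:=\PGL_{d+1}$ on $P$. By an \emph{invariant} we mean an
$\SL_{d+1}$-invariant homogeneous polynomial of positive degree on $V$. The semistable
locus $P^{ss} \subset P$ is the open set where some invariant is non-zero.

\begin{lemma} \label{lem:resultant}
For every closed set $W \subset \PP^N$ of dimension at most $d$ there is an invariant
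$I_W$ such that $I_W(f) \neq 0$ for all $f \in P^\circ$ with $f(\PP^d) \subset W$.
In particular $P^\circ \subset P^{ss}$.
\end{lemma}

\begin{proof}
The resultant of $d+1$ forms of degree $e$ on $\PP^d$ is a homogeneous
$\SL_{d+1}$-invariant polynomial of positive degree in their coefficients, and it
vanishes exactly when the forms have a common zero \cite[Ch.~13, \S 1]{GKZ94}. Choose
linear forms $\lambda_0,\dots,\lambda_d$ on $\PP^N$ with no common zero on $W$, and set
\[
I_W(f):=\Res(\lambda_0 \circ f,\dots,\lambda_d \circ f).
\]
For the last statement take $W=f(\PP^d)$.
\end{proof}

The variety $B:=\Proj \C[V]^{\SL_{d+1}}$ is projective, and every invariant $I$
defines an affine open set $\{I \neq 0\} \subset B$. Let $q\colon P^{ss} \to B$ be the
quotient map. We need the following standard facts. They are local on $Y \times B$,
so they are statements about a reductive group acting on an affine variety.

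\begin{theorem}[{\cite[Ch.~1, \S\S 2, 4]{MFK94}, \cite[\S III.1]{Lun73}}] \label{thm:GIT}
Let $Y$ be a variety with trivial $G$-action, and let $M \subset Y \times P^{ss}$ be a
closed $G$-invariant subvariety. Then $Q:=(\mathrm{id} \times q)(M)$ is a closed
subvariety of $Y \times B$, and $M \to Q$ is a good quotient. If every point of $M$
has trivial stabiliser in $G$, then $M \to Q$ is a principal $G$-bundle, locally
trivial in the \'etale topology.
\end{theorem}

In the last case one can form the associated projective bundle
$(M \times \PP^d)/G \to Q$. Its total space is a variety that is projective over $Q$,
since the anticanonical bundle of $\PP^d$ is ample and $G$-linearised
\cite[Prop.~7.1]{MFK94}.

\section{Degenerations of $\PP^d$} \label{sec:degenerations}

This section is devoted to the following statement. Its hypothesis is the length
condition of \cite[Prop.~3.1]{HN13}, written for a very ample divisor.

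\begin{proposition} \label{prop:bundle}
Let $X \subset \PP^N$ be a locally closed subvariety and $\varphi\colon X \to Y$ a
projective surjective morphism onto a variety. Let $d,e$ be positive integers such
that $(X_y,\sO_{X_y}(1)) \simeq (\PP^d,\sO(e))$ for all $y$ in a dense open set
$Y^\circ \subset Y$. Assume that
\begin{equation} \label{eq:length}
\deg C \geq e \quad \text{for every rational curve } C \subset X
\text{ contracted by } \varphi.
\end{equation}
Then there are a projective bundle $\pi\colon U \to Q$ over a variety $Q$ and
projective birational morphisms $\nu'\colon U \to X$ and $\nu\colon Q \to Y$ such that
$\varphi \circ \nu'=\nu \circ \pi$.

If moreover $X$ and $Y$ are normal and every fibre of $\varphi$ has dimension $d$,
then $\nu$ and $\nu'$ are isomorphisms.
\end{proposition}

Since $\varphi$ is proper, the map $x \mapsto (\varphi(x),x)$ identifies $X$ with a
closed subvariety of $Y \times \PP^N$. Hence the $G$-invariant set
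\[
\sH:=\{ (y,f) \in Y \times P^\circ \mid f(\PP^d) \subset X_y \}
\]
is closed in $Y \times P^\circ$. Condition \eqref{eq:length} enters only through the
next two lemmas.

\begin{lemma} \label{lem:cone}
Let $(y,f)$ lie in the closure of $\sH$ in $Y \times P$, and suppose that $f$ has a
base point $p$. In coordinates such that $p=(1:0:\dots:0)$, none of the forms $f_i$
involves $x_0$. In particular $f \notin P^{ss}$.
\end{lemma}

\begin{proof}
For the first statement it suffices to show that, on every line $\ell$ through $p$,
all the $f_i|_\ell$ vanish at $p$ to order at least $e$. We may assume that
$f|_\ell \neq 0$. Then the set $\Sigma \subset \ell$ of base points of $f|_\ell$ is
finite, and it contains $p$.

Choose a smooth pointed curve $(T,0)$ and a morphism $T \to Y \times V$,
$t \mapsto (y(t),f(t))$, that sends $0$ to $(y,f)$ and represents a point of $\sH$ for
every $t \neq 0$. The tuples $f(t)|_\ell$ define a linear system on the smooth surface
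$T \times \ell$ with base locus $\{0\} \times \Sigma$. Resolve it by a sequence of
point blow-ups $\sigma\colon S \to T \times \ell$ over this locus. We obtain a
morphism $h\colon S \to \PP^N$ with
\[
L:=h^*\sO(1) \simeq \sigma^*\mathrm{pr}_\ell^*\sO_\ell(e) \otimes
\sO_S\Big(-\sum_{b \in \Sigma} E_b\Big),
\]
where $E_b$ is a non-zero effective divisor supported on $\sigma^{-1}(0,b)$.

Let $S_0$ be the fibre of $S \to T$ over $0$. The line bundle $L$ has degree $e$ on
the other fibres, so $L \cdot S_0=e$. Since $X$ is closed in $Y \times \PP^N$, we have
$h(S_0) \subset X_y$. The components of $S_0$ are rational curves, so by
\eqref{eq:length} each component not contracted by $h$ has $L$-degree at least $e$.
Therefore \emph{only one component of $S_0$ is not contracted by $h$.}

On the other hand $L \cdot E_b=-E_b^2>0$ for every $b \in \Sigma$, because $E_b$ is
$\sigma$-exceptional. So there is a non-contracted component over each point of
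$\Sigma$. It follows that $\Sigma=\{p\}$ and that $h$ contracts the strict transform
of $\{0\} \times \ell$. The latter means that $f|_\ell=u \cdot v$, with $u$ a form of
degree $e$ on $\ell$ and $v \in \C^{N+1}$ a constant vector. The former means that
$p$ is the only zero of $u$. Hence $u$ vanishes at $p$ to order $e$, as required.

Finally, for $s \in \C^*$ the substitution
$(x_0,x_1,\dots,x_d) \mapsto (s^{-d}x_0,sx_1,\dots,sx_d)$ has determinant one and
transforms $f$ into $s^ef$. An invariant $I$ of degree $k$ thus satisfies
$I(f)=s^{ek}I(f)$ for all $s$, so $I(f)=0$.
\end{proof}

\begin{lemma} \label{lem:free}
Every point $(y,f) \in \sH$ has trivial stabiliser in $G$.
\end{lemma}

\begin{proof}
Suppose that $f \circ g=f$ for some $g \neq 1$ in $G$. There is a $g$-invariant line
$\ell \subset \PP^d$ on which $g$ is not the identity: take the span of two
eigenvectors with distinct eigenvalues or, if there is only one eigenvalue, of the
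first two basis vectors of a non-trivial Jordan block. The finite morphism
$\ell \to f(\ell)$ is $g$-invariant, so it has degree $k \geq 2$. Then
$f(\ell) \subset X_y$ is a rational curve of degree $e/k<e$, which contradicts
\eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
For $y \in Y^\circ$, a morphism $\PP^d \to X_y \simeq \PP^d$ pulls $\sO_{X_y}(1)$ back
to $\sO(e)$ if and only if it is an isomorphism. So the fibre $\sH_y$ is exactly one
$G$-orbit. In particular some irreducible component $M$ of $\sH$ dominates $Y$, and
$M$ is $G$-invariant since $G$ is connected.

The set $\sH$ is contained in $Y \times P^{ss}$ by Lemma~\ref{lem:resultant}, and it
is closed there by Lemma~\ref{lem:cone}. By Lemma~\ref{lem:free} and
Theorem~\ref{thm:GIT}, the variety $M$ is therefore a principal $G$-bundle over a
closed subvariety $Q \subset Y \times B$. Let $\nu\colon Q \to Y$ be the projection,
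and let
\[
\pi\colon U:=(M \times \PP^d)/G \longrightarrow Q
\]
be the associated projective bundle. The evaluation map $(y,f,x) \mapsto f(x)$ is
$G$-invariant, so it induces a morphism $\nu'\colon U \to X$ with
$\varphi \circ \nu'=\nu \circ \pi$. On the $\pi$-fibre over the class of $(y,f)$, the
morphism $\nu'$ is just $f$.

Both $Q$ and $U$ are projective over $Y$, so $\nu$ and $\nu'$ are projective. Being
dominant, $\nu$ is surjective. For $y \in Y^\circ$ the set $\nu^{-1}(y)$ is thus a
single point, and $\nu'$ maps the $\pi$-fibre over this point isomorphically onto
$X_y$. So $\nu$ and $\nu'$ are bijective over $Y^\circ$, hence birational.

Suppose now that $X$ and $Y$ are normal and that $\dim X_y=d$ for every $y \in Y$. The
fibre $\nu^{-1}(y)$ is closed in the projective variety $B$. By
Lemma~\ref{lem:resultant}, applied to $W=X_y$, it lies in the affine open set
$\{I_W \neq 0\}$, so it is finite. Thus $\nu$ is finite and birational, and it is an
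isomorphism by Zariski's main theorem. Now $\nu'$ is a morphism over $Q=Y$ which is
finite on every fibre. So it is also finite and birational, hence an isomorphism.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By generic smoothness there is a smooth dense open set $Y^\circ \subset Y$ over which
$\varphi$ is smooth. For $y \in Y^\circ$ we have $-K_{X_y}=-K_X|_{X_y}$, so $X_y$ is a
Fano manifold whose rational curves have anticanonical degree at least $l(R)=d+1$. By
Theorem~\ref{thm:CMS} we get $X_y \simeq \PP^d$.

Fix any embedding $X \subset \PP^N$. The classes of the contracted curves lie on the
ray $R$, so there is a constant $c>0$ such that
\[
\deg C=c\,(-K_X \cdot C) \quad \text{for every curve } C \text{ contracted by } \varphi.
\]
Set $e:=c(d+1)$. For $y \in Y^\circ$, a line of $X_y \simeq \PP^d$ has degree $e$ in
$\PP^N$. Thus $e$ is an integer and $\sO_{X_y}(1) \simeq \sO(e)$. The equality
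$l(R)=d+1$ gives \eqref{eq:length}, so Proposition~\ref{prop:bundle} applies.

Its second part is statement (b). For (a), let $Y' \to Q$ be a projective resolution
of singularities and set $X':=U \times_Q Y'$. Then $\varphi'\colon X' \to Y'$ is a
projective bundle over a manifold, so $X'$ is a manifold. The compositions
$\mu\colon Y' \to Q \to Y$ and $\mu'\colon X' \to U \to X$ are projective and
birational, and $\varphi \circ \mu'=\mu \circ \varphi'$.
\end{proof}

\begin{remark} \label{rem:birational}
Let $\varphi$ be a birational elementary contraction, and let $E$ be a component of
its exceptional locus along which the length is maximal, as in
\cite[Thm.~1.4]{HN13}. Let $\tilde E$ be the normalisation of $E$ and
$\tilde E \to \tilde Z$ the Stein factorisation of $\tilde E \to \varphi(E)$. By
\cite[Rem.~2.2]{HN13}, which does rely on \cite[Thm.~0.1]{CMS02}, the general fibre is
a projective space whose lines have degree $l(R)$ with respect to $-K_X$. Embed
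$\tilde E$ by a multiple of the pull-back of an ample divisor on $X$. Then
\eqref{eq:length} holds as above. By Proposition~\ref{prop:bundle}, the fibration
$\tilde E \to \tilde Z$ is birational to a projective bundle, and it is a projective
bundle over its equidimensional locus. This recovers \cite[Thm.~1.4]{HN13}.
\end{remark}

\end{document}
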